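\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\Sch}{\operatorname{Sch}}
\newcommand{\cost}{\operatorname{Cost}}
\newcommand{\subcost}{\operatorname{Sub-Cost}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\nb}{\mathcal{N}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}

\begin{document}

\title{Maximal subgraphing cost in free and hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a non-elementary hyperbolic group without nontrivial finite normal subgroups. We prove that for every $n>\rk(\Gamma)$ and $\epsilon>0$ there is a generating set of size $n$ such that every spanning subgraphing of the Schreier graphing of the Bernoulli action has cost at least $n-\epsilon$. For free groups, the same holds for every free action with spectral gap, but it fails for the action on the profinite completion. We also obtain a graphing of an ergodic treeable relation of finite cost whose spanning subgraphings all have infinite cost.
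\end{abstract}

\maketitle

\section{Introduction}

The \term{cost} of a probability measure preserving (pmp) countable Borel equivalence relation, defined by Levitt \cite{Levitt} and developed by Gaboriau \cite{Gab00}, measures how many edges per point are needed to connect its classes. The \term{subgraphings approximate the cost problem} asks whether this number can be approached by deleting edges from any graphing of the relation. Bursics, Greb\'ik and Vidny\'anszky \cite{BGV} recently showed that it cannot. In this paper we show that the failure can be as large as possible, that it occurs in every non-elementary hyperbolic group, and that it depends on the action. We begin by fixing the notation.

\medskip

All actions are free pmp actions on a standard probability space $(X,\mu)$. We write them on the right, $x\gamma=\gamma^{-1}\cdot x$, and we ignore null sets. A graphing $\mathcal G$ has cost $\cost(\mathcal G)=\frac12\int\deg_{\mathcal G}\,d\mu$. A subgraphing of $\mathcal G$ is \term{spanning} if it has the same components as $\mathcal G$, and the \term{subgraphing cost} $\subcost(\mathcal G)$ is the infimum of the costs of the spanning subgraphings.

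For an action $\sigma$ of $\Gamma$, let $\cost(\sigma)$ be the infimum of the costs of the graphings whose components are the orbits. For a finite generating set $S$, the \term{Schreier graphing} $\Sch(\sigma,S)$ has the edges $\{x,xs\}$, $s\in S$, and its subgraphing cost is denoted by $\subcost(\sigma,S)$. Thus
$$\cost(\sigma)\le\subcost(\sigma,S)\le |S|.$$
The \term{Bernoulli action} is the shift on $[0,1]^\Gamma$, and $\rk(\Gamma)$ is the least size of a generating set.

By \cite[Theorem~1]{BGV}, for $k\ge2$ the free group $\mathbb F_k$ has generating sets $S$ of size $k+1$ with $\subcost(\sigma,S)\ge k+1-\epsilon$ for the Bernoulli action $\sigma$. The gap to $\cost(\sigma)=k$ is at most $1$ there, as it is in the extension to $\mathbb F_2*\Lambda$ given in the same paper. Our main result is the following.

\begin{theorem}\label{thm:Main}
Let $\Gamma$ be a non-elementary hyperbolic group without nontrivial finite normal subgroups, $\sigma$ be its Bernoulli action and $\epsilon>0$. For every $n>\rk(\Gamma)$ there is a generating set $S$ of size $n$ such that
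$$\subcost(\sigma,S)\ge n-\epsilon.$$
If $\Gamma$ is torsion-free and $\rk(\Gamma)\ge3$, then this also holds for $n=\rk(\Gamma)$.
\end{theorem}

So every factor of iid connected spanning subgraph of the Cayley graph of $S$ keeps almost all the edges. The theorem covers one-ended groups such as surface groups, closed hyperbolic $3$-manifold groups and torsion-free hyperbolic groups with property~(T).

For free groups we can treat many more actions. An action has \term{spectral gap} if $L^2_0(X,\mu)$ has no almost invariant vectors.

\begin{theorem}\label{thm:Free}
Let $n\ge k\ge2$, $\epsilon>0$ and $\sigma$ be any action of $\mathbb F_k$ with spectral gap. Then there is a generating set $S$ of size $n$ with $\subcost(\sigma,S)\ge n-\epsilon$.
\end{theorem}

Both theorems need a hypothesis on the action. The next result applies to all finitely generated virtually residually finite rationally solvable (RFRS) groups, which include the free groups and the surface groups.

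\begin{theorem}\label{thm:Profinite}
Let $\Gamma$ be an infinite finitely generated virtually RFRS group and $\widehat\sigma$ be its action on its profinite completion. Then for every finite generating set $S$,
$$\subcost(\widehat\sigma,S)=\cost(\widehat\sigma)=1+\beta_1^{(2)}(\Gamma).$$
\end{theorem}

Problem~2 of \cite{BGV} asks which groups have a positive answer to the subgraphings approximate the cost problem, in general and for Schreier graphings of the Bernoulli action. The answer is positive for amenable groups, as noted there. Among hyperbolic groups, the following settles both versions.

\begin{corollary}\label{cor:Dichotomy}
Let $\sigma$ be the Bernoulli action of a non-amenable hyperbolic group. Then $\sup_S\subcost(\sigma,S)=\infty$, where $S$ ranges over the finite generating sets.
\end{corollary}

If we allow general graphings, then the gap can be infinite.

\begin{corollary}\label{cor:Infinite}
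For every $0<\epsilon<1$ there is a locally finite graphing $\mathcal G$ that generates an ergodic treeable relation of cost $1+\epsilon$ and has $\subcost(\mathcal G)=\infty$.
\end{corollary}

\begin{remark}
Greb\'ik and Recke \cite{GR} proved that cocompact lattices in connected higher rank semisimple real Lie groups with property~(T) have the factor of iid \emph{sparse unique infinite cluster property}. This property implies $\subcost(\sigma,S)=1$ for all $S$, so by Corollary~\ref{cor:Dichotomy} no non-elementary hyperbolic group has it.

On the other hand, Hutchcroft and Pete \cite{HP} showed that every Cayley graph of an infinite group with property~(T) has \emph{invariant} connected spanning subgraphs of expected degree arbitrarily close to $2$. All ergodic actions of such a group have spectral gap. Hence, in Theorem~\ref{thm:Main}, one generating set cannot serve all actions with spectral gap. For lower bounds on invariant subgraphs that are also required to almost preserve distances, see \cite{Ben}.
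\end{remark}

In \cite{BGV} the counterexample is used to find Cayley graphs of $\mathbb F_k$ on which the \term{free uniform spanning forest (FUSF)} is disconnected. The forest can even stay disconnected after most of the other edges are added.

\begin{corollary}
Let $\Gamma$ be as in Theorem~\ref{thm:Main} and $0\le p<1$. Then $\Gamma$ has a Cayley graph in which the union of the FUSF and an independent Bernoulli$(p)$ bond percolation is almost surely disconnected.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:Main} with $n=\rk(\Gamma)+1$ and $\epsilon<1-p$. The FUSF is a factor of iid \cite{OAIfusf}, and its expected degree is $2+2\beta_1^{(2)}(\Gamma)\le2(n-1)$, see \cite[Chapter~10]{LP}. So the union is a subgraphing of $\Sch(\sigma,S)$ of cost at most $pn+(1-p)(n-1)<n-\epsilon$. It is not spanning, and the claim follows by ergodicity.
\end{proof}

\subsection{Outline of the proof of Theorem~\ref{thm:Main}}
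We take two ideas from \cite{BGV}. Long positive words with short overlaps cannot bypass a missing edge unless one of them is almost completely present (Lemma~\ref{lem:Bypass}), and the almost present words can be filled in one after another. A lower bound of a related kind, for the relative cost of a subgroup of a free group, appears in the counterexample to the fixed price conjecture \cite{OAIprice}. In place of the entropy inequality of \cite{BGV}, we use words that list all the trajectories of a short random walk (Lemma~\ref{lem:Hit}). This already gives Theorem~\ref{thm:Free}.

In a hyperbolic group we write these words in a malnormal free subgroup $F=\langle T\rangle$, and we replace every other generator $g$ by $WgW'$ with $W,W'\in F$. If a positive fraction of the $T$-edges is missing, then only a sparse set of $g$-edges can be recovered. The main difficulty is that a sparse set in a one-ended group may still contain many cycles. We show that a sparse factor of iid set lies in a sparse set with quasiconvex components (Section~\ref{sec:Closure}). This uses Fr\k{a}czyk's theorem \cite{Fra} that such sets are almost hyperfinite. Hyperbolicity then shows that almost all $T$-edges are needed (Section~\ref{sec:Essential}). Finally, the new generators again generate a malnormal free subgroup, so we can repeat the construction with the roles exchanged (Section~\ref{sec:ProofMain}).

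\subsection{AI Disclosure}
The arguments and the text of this paper were produced by an AI system.

\section{Positive words in free groups}\label{sec:Words}

Let $F$ be free on $T=\{t_1,\dots,t_q\}$, where $q\ge2$, and put $u=t_1\cdots t_q$. For $h\ge2$, a \term{block} is a positive word $us_1us_2\cdots us_h$ with $s_i\in T\cup\{1\}$. In a block, the subword $t_1t_2$ occurs exactly at the beginnings of the copies of $u$. Hence there are $N=(q+1)^h$ different blocks. None of them contains $t_1^3$.

Given $p$, define
\begin{equation}\label{eq:Words}
W_j=\Big(\prod_{B}t_2t_1^{j+2}t_2\,B\Big)t_2\qquad(1\le j\le p),
\end{equation}
where $B$ runs through all blocks in some order. Set $m=4(p+4+(q+1)h)$. We always fix $p$ and $q$ and let $h$ be large, so that $m$ is linear in $h$, while $N$ is exponential in $h$.

A subword of length $m$ contains two consecutive factors of the product in \eqref{eq:Words}. The long runs of $t_1$ in it reveal $j$, and the block between two of them reveals the position. Therefore:
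\begin{enumerate}
\item[(W1)] no word of length $m$ occurs at two different places in $W_1,\dots,W_p$;
\item[(W2)] each $W_j$ contains the $N$ blocks as disjoint subwords.
\end{enumerate}
Both properties survive if we delete the first letter from some of the words.

A \term{strand} is a path in the Cayley tree of $F$ that is labelled by some $W_j$. By (W1), two different strands share fewer than $m$ edges. Suppose that some edges of the tree are declared \term{missing}. We call a strand \term{heavy} if it contains more than $3m$ missing edges, and \term{light} otherwise. The following is a variant of \cite[Lemma~2]{BGV}.

\begin{lemma}\label{lem:Bypass}
Suppose that $x$ is joined to $y$ by a concatenation of non-missing edges and of one or more pairwise different heavy strands, traversed in either direction. Then the tree path from $x$ to $y$ contains more than $m$ missing edges.
\end{lemma}
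\begin{proof}
Contract the non-missing edges. In the resulting tree, the strands become geodesics of length greater than $3m$, and consecutive ones share fewer than $m$ edges. Removing the backtracking at the junctions thus shortens each of them by less than $m$ at either end. The remaining parts have length greater than $m$ and concatenate to a geodesic.
\end{proof}

Now let $F$ act on $(X,\mu)$ with spectral gap, so that each orbit is a copy of the tree. Define
$$Pf(x)=\frac1{q+1}\sum_{s\in T\cup\{1\}}f(xs).$$
If $f$ is a unit vector and $\|Pf\|$ is close to $1$, then $f$ is almost invariant. So the norm of $P$ on $L_0^2$ is at most some $\rho\in(0,1)$. The next lemma rests on the standard estimate for random walks on expanders \cite{AKS}.

\begin{lemma}\label{lem:Hit}
Let $t\in T$ and $\mu(M)\ge\theta$, and let the missing edges be $\{x,xt\}$ for $x\in M$. If $N\ge6m$, then for every $j$, the set of $x$ such that the $W_j$-strand starting at $x$ is light has measure at most $2(1-(1-\rho)\theta)^{h-1}$.
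\end{lemma}
\begin{proof}
Read a uniformly random block from a $\mu$-random point. Let $y_i$ be the point at which we start reading the letter $t$ of the $i$-th copy of $u$. Then $y_1,\dots,y_h$ is a stationary Markov chain. Its operator $P'$ is $P$ composed with a translation on each side.

Let $\Pi$ be the projection onto the constants and $D$ be the multiplication by $1_{X\setminus M}$. We can write $P'=(1-\rho)\Pi+\rho P''$ with $\|P''\|\le1$. Hence
$$\|DP'D\|\le(1-\rho)(1-\theta)+\rho=1-(1-\rho)\theta.$$
The probability that no $y_i$ lies in $M$ is $\langle1,(DP'D)^{h-1}1\rangle\le(1-(1-\rho)\theta)^{h-1}$.

By (W2) and the invariance of $\mu$, the same number bounds the expected fraction of the blocks of a strand that contain no missing edge. For a light strand this fraction is at least $1/2$. The lemma follows from Markov's inequality.
\end{proof}

We call $x$ the \term{base point} of the missing edge $\{x,xt\}$.

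\section{Free group actions with spectral gap}

Fix an action of a group $\Gamma$ and $0<\epsilon<1/2$.

\begin{definition}
An element $s\in\Gamma$ is \term{$\epsilon$-essential} over a subgroup $\Lambda$ if, whenever $\mu(Z)\le1-\epsilon$, the $\Lambda$-orbits and the edges $\{x,xs\}$, $x\in Z$, do not generate the orbit relation of $\Gamma$. An entry of a generating tuple is \term{$\epsilon$-essential} if it is so over the subgroup generated by the other entries.
\end{definition}

We use two observations.
\begin{enumerate}
\item[(E1)] If $s$ is $\epsilon$-essential over $\Lambda$, then every element of $\Lambda s\Lambda$ is $\epsilon$-essential over $\Lambda$ and over its subgroups. Indeed, modulo $\Lambda$-orbits, the edge $\{x,x\alpha s\alpha'\}$ with $\alpha,\alpha'\in\Lambda$ is the same as $\{x\alpha,x\alpha s\}$.
\item[(E2)] If all entries of a generating tuple $(s_1,\dots,s_n)$ are $\epsilon$-essential, then $S=\{s_1,\dots,s_n\}$ has $n$ elements and $\subcost(\sigma,S)\ge n(1-\epsilon)$. Indeed, no entry lies in the subgroup generated by the others, and no entry is an involution because $\epsilon<1/2$. So every edge is uniquely of the form $\{x,xs_i\}$, and a spanning subgraphing has measure more than $1-\epsilon$ of each type.
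\end{enumerate}

\begin{proposition}\label{prop:Free}
Let $F$ act with spectral gap and let $h$ be large. For $1\le j\le p$, let $w_j$ be either $W_j$ or $t_2^{-1}W_j$. Then every $t\in T$ is $\epsilon$-essential in $(t_1,\dots,t_q,w_1,\dots,w_p)$.
\end{proposition}
\begin{proof}
We use the strands of the words $w_j$, which satisfy (W1) and (W2). Put $\beta=2p(1-(1-\rho)\epsilon/2)^{h-1}$ and take $h$ so large that $N\ge6m$ and $3m\beta<\epsilon/2$.

Let $\mu(Z)\le1-\epsilon$ and $M_0=X\setminus Z$. At stage $i$, the missing edges are the $t$-edges with base point in $M_i$. We obtain $M_{i+1}$ from $M_i$ by deleting the base points of all missing edges on light strands.

Every strand that has caused a deletion by stage $i$ is light at stage $i$, and it has caused at most $3m$ deletions in total. So if $\mu(M_i)\ge\epsilon/2$, then Lemma~\ref{lem:Hit} gives $\mu(M_0\setminus M_{i+1})\le3m\beta<\epsilon/2$. By induction, $M_\infty=\bigcap_iM_i$ has measure at least $\epsilon/2$. With respect to $M_\infty$, every strand is either heavy or has no missing edge.

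Let $x\in M_\infty$. A simple path from $x$ to $xt$ that uses $w_j$-edges and non-missing $T$-edges would give a concatenation of non-missing edges and different heavy strands. The tree path from $x$ to $xt$ has exactly one missing edge, so this is impossible by Lemma~\ref{lem:Bypass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Free}]
Let $F=\mathbb F_k$ and $p=n-k$. Put $W_0=1$ and $W_{p+1}=t_2$. Consider the $n$-tuple that consists of $T\setminus\{t_2\}$ and the elements
$$s_i=W_i^{-1}W_{i+1}\qquad(0\le i\le p).$$
It generates $F$, because $s_0\cdots s_p=t_2$. By Proposition~\ref{prop:Free} with $w_j=W_j$, the entries from $T\setminus\{t_2\}$ are $\epsilon$-essential for large $h$.

The entries other than $s_i$ generate
$$\Lambda_i=\langle T\setminus\{t_2\},\,W_1,\dots,W_i,\,t_2^{-1}W_{i+1},\dots,t_2^{-1}W_p\rangle,$$
and $s_i=W_i^{-1}\cdot t_2\cdot(t_2^{-1}W_{i+1})\in\Lambda_it_2\Lambda_i$. By Proposition~\ref{prop:Free} and (E1), $s_i$ is $\epsilon$-essential too. Now apply (E2), with $\epsilon/n$ in place of $\epsilon$.
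\end{proof}

\section{Closures of sparse sets in hyperbolic groups}\label{sec:Closure}

From now on $\Gamma$ is hyperbolic. Fix a Cayley graph with path metric $d$, and regard each orbit as a copy of it. We write $\nb_r(K)$ for the closed $r$-neighbourhood of $K$, $V(r)$ for the number of elements of length at most $r$, and $(x|y)_o$ for the Gromov product.

Fix an integer $\delta\ge1$ such that geodesic triangles are $\delta$-slim, geodesics from $o$ to $x$ and to $y$ are $\delta$-close at all times up to $(x|y)_o$, and
\begin{equation}\label{eq:Four}
(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta .
\end{equation}
Then quadrilaterals are $2\delta$-slim, and $d(o,[x,y])\le(x|y)_o+\delta$; see \cite[III.H]{BH}.

Let $R\ge100\delta$. A vertex $z$ is \term{between} the vertices $x$ and $y$ if $d(x,y)\le R$, $z$ lies on a geodesic from $x$ to $y$, and $d(z,x),d(z,y)\ge6\delta$. A set is \term{closed} if it contains every vertex between two of its points. We denote by $\cl(K)$ the least closed set containing $K$. The \term{$R$-components} of a set are its components in the graph that joins points at distance at most $R$.

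\begin{lemma}\label{lem:Convex}
If $x$ and $y$ lie in an $R$-component $K$ of a closed set, then every geodesic $[x,y]$ lies in $\nb_{10\delta}(K)$.
\end{lemma}
\begin{proof}
Among the chains from $x$ to $y$ in $K$ with steps of length at most $R$, choose one of least total length. Since the set is closed, we can subdivide the chain, keeping its total length, until all steps are shorter than $12\delta$. Join consecutive points by geodesics. By minimality, every subchain of total length at most $R$ is a geodesic, so the path is an $(R-24\delta)$-local geodesic. As $R-24\delta>8\delta$, the geodesic $[x,y]$ lies within $3\delta$ of the path \cite[Theorem~III.H.1.13]{BH}.
\end{proof}

The next lemma is analogous to the linear bound of Benjamini and Eldan \cite{BE} on the volume of convex hulls in hyperbolic space.

\begin{lemma}\label{lem:Finite}
There is $c_0=c_0(\Gamma,R)\ge1$ such that $|\cl(K)|\le c_0|K|$ for every finite set $K$.
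\end{lemma}
\begin{proof}
If $o\in K$ and $U$ is a union of geodesics from $o$ to the points of $K$, then
\begin{equation}\label{eq:Star}
\cl(K)\subseteq\nb_{3\delta}(U).
\end{equation}
Indeed, let $z$ be between $x$ and $y$, where $x,y$ are within $3\delta$ of $x',y'\in U$. As $d(z,x),d(z,y)>5\delta$, the point $z$ is within $2\delta$ of $[x',y']$, and this geodesic lies in $\nb_\delta(U)$.

Fix $o\in K$ and a breadth-first spanning tree rooted at $o$. Let $\pi_k$ be the geodesic from $o$ to $k$ in this tree, parametrized by length, and put $U=\bigcup_{k\in K}\pi_k$. A \term{fork} is a vertex $\pi_k(\lfloor(k|k')_o\rfloor)$ with $k,k'\in K$. The lemma follows from the next two claims.

\begin{claim}
Every $z\in\cl(K)$ is within $R+4\delta$ of a fork.
\end{claim}
\begin{proof}
By \eqref{eq:Star}, $z$ is within $3\delta$ of some point $\pi_k(\tau)$. The function $f(x)=(k|x)_o$ is $1$-Lipschitz, so $|f(z)-\tau|\le3\delta$. It suffices to find $k'\in K$ with $|f(k')-\tau|\le R$. Suppose that there is none. Then $K=K^+\cup K^-$, where $f>\tau+R$ on $K^+$ and $f<\tau-R$ on $K^-$.

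If $w\in[x,y]$, then $(x|w)_o\ge(x|y)_o$. Two applications of \eqref{eq:Four} give $f(w)\ge\min\{f(x),f(y)\}-2\delta$. Exchanging $o$ and $k$ gives $f(w)\le\max\{f(x),f(y)\}+2\delta$. By \eqref{eq:Star} applied to $K^\pm$, we get
$$f>\tau+R-5\delta\text{ on }\cl(K^+),\qquad f<\tau-R+5\delta\text{ on }\cl(K^-).$$
These two sets are more than $R$ apart, so their union is closed. It contains $K$ but not $z$, a contradiction.
\end{proof}

\begin{claim}
There are at most $1+2(2\delta+1)V(\delta+1)^2|K|$ forks.
\end{claim}
\begin{proof}
Let $K^*$ consist of $K$ and the vertices of the rooted tree $U$ that have at least two children. Then $|K^*|\le2|K|$. Every other vertex of $U$ has exactly one child. For a vertex $y\in U$, let $\bar y$ be the first vertex of $K^*$ that we meet by going from $y$ away from $o$, allowing $\bar y=y$.

Consider a fork $\pi_k(\tau)$ with $\tau=\lfloor(k|k')_o\rfloor\ge1$. Let $\tau_0<\tau$ be the largest integer such that $\pi_k(\tau_0)$ or $\pi_{k'}(\tau_0)$ lies in $K^*$. Put $y=\pi_k(\tau_0+1)$ and $y'=\pi_{k'}(\tau_0+1)$. Both are within $\delta+1$ of one point of $K^*$, so there are at most $2|K|V(\delta+1)^2$ possible pairs $(y,y')$.

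The vertices $\bar y$ and $\bar y'$ lie on $\pi_k$ and $\pi_{k'}$, at distance at least $\tau$ from $o$. Hence
$$\tau-\delta/2\le(\pi_k(\tau)|\pi_{k'}(\tau))_o\le(\bar y|\bar y')_o\le(k|k')_o<\tau+1.$$
Thus $(y,y')$ determines $\tau$ up to an error of $\delta$. The fork is the vertex at distance $\tau$ from $o$ on the path of $U$ to $\bar y$, so each pair accounts for at most $2\delta+1$ forks.
\end{proof}
This proves Lemma~\ref{lem:Finite}.
\end{proof}

\begin{definition}
An action of $\Gamma$ is \term{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] Its restriction to every non-abelian free subgroup has spectral gap.
\item[(A2)] For all $R,\theta>0$ there is $\eta>0$ such that every $B\subseteq X$ with $\mu(B)\le\eta$ has, after passing to a pmp extension, a subset $D$ such that $\mu(D)\le\theta\mu(B)$ and all $R$-components of $B\setminus D$ are finite.
\end{enumerate}
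\end{definition}

The Bernoulli action is admissible. Condition (A1) holds because on $L_0^2$ a free subgroup acts by a multiple of its regular representation. Condition (A2) for Bernoulli actions of exact groups is Fr\k{a}czyk's theorem \cite[Theorem~1.9]{Fra}, and hyperbolic groups are exact \cite{Adams}. The extension appears because $D$ is only given there as an invariant random subset of $B$.

Say that $B$ is \term{grown from} $A\subseteq B$ if the points of $B$ can be assigned times in $\mathbb N$ so that every point of $B\setminus A$ is between two earlier points of $B$.

\begin{lemma}\label{lem:Sparse}
For an admissible action there is $\eta>0$ such that, if $A\subseteq B$ are measurable, $B$ is grown from $A$ and $\mu(B)\le\eta$, then $\mu(B)\le2c_0\mu(A)$.
\end{lemma}
\begin{proof}
Take $\eta$ and $D$ from (A2) with $\theta=1/(2c_0V(R)+2)$. Let $K$ be an $R$-component of $B\setminus D$. The two earlier points that produce a point of $K\setminus A$ lie in $K$ or in $D\cap\nb_R(K)$. By induction on time,
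$$K\subseteq\cl\big((A\cap K)\cup(D\cap\nb_R(K))\big).$$
Lemma~\ref{lem:Finite} gives $|K|\le c_0(|A\cap K|+|D\cap\nb_R(K)|)$. Each point of $D$ is within $R$ of at most $V(R)$ components. By the mass transport principle,
$$\mu(B)\le\mu(D)+c_0\mu(A)+c_0V(R)\mu(D)\le c_0\mu(A)+\mu(B)/2.\qedhere$$
\end{proof}

\section{Essential generators in hyperbolic groups}\label{sec:Essential}

Call a subgroup $F\le\Gamma$ \term{good} if it is free of finite rank at least $2$, quasiconvex and malnormal. Malnormality means that $F\cap\gamma F\gamma^{-1}=\{1\}$ for $\gamma\notin F$. Fix a good subgroup $F$ with a basis $T$. Each coset $xF$ is a copy of the Cayley tree of $F$, and we have two standard facts.
\begin{enumerate}
\item[(Q1)] There is $\lambda$ such that the tree path and any geodesic between two points of a coset are at Hausdorff distance at most $\lambda$.
\item[(Q2)] For every $D$ there is $\Delta(D)$ such that $\nb_D(C)\cap\nb_D(C')$ has diameter at most $\Delta(D)$ for all cosets $C\ne C'$.
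\end{enumerate}
The first is the Morse lemma. For the second, we may assume that $C=F$ and $C'=gF$ with $g$ of length at most $2D$. By malnormality, each element of $\Gamma$ is of the form $c^{-1}c'$ for at most one pair $(c,c')\in C\times C'$, so the intersection is bounded.

Fix $g_1,\dots,g_r\in\Gamma\setminus F$. Take the words \eqref{eq:Words} with $p=2r$, rename them $W_1,W_1',\dots,W_r,W_r'$, and put
\begin{equation}\label{eq:V}
v_j=W_jg_jW_j'.
\end{equation}
The edge $\{x,xv_j\}$ consists of a strand, the \term{kink} $\{xW_j,xW_jg_j\}$, and a second strand in a different coset. Every strand belongs to exactly one such edge, so we may speak of the kink of a strand.

\begin{proposition}\label{prop:Hyp}
Fix an admissible action and suppose that $T\cup\{g_1,\dots,g_r\}$ generates $\Gamma$. If $h$ is large, then every $t\in T$ is $\epsilon$-essential in the generating tuple $(T,v_1,\dots,v_r)$.
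\end{proposition}
\begin{proof}
Let $\kappa$ be the largest length of a $g_j$. We use the constants
$$\Delta=\Delta(\lambda+10\delta),\qquad L=2\Delta+40\delta,\qquad R=2L+2\lambda+2\kappa+100\delta.$$
Let $c_0$ and $\eta\le\epsilon$ be as in Lemma~\ref{lem:Sparse} for this $R$, and let $\rho$ be the constant from Section~\ref{sec:Words} for the action of $F$. None of these depends on $h$. Put $\beta=4r(1-(1-\rho)\epsilon/2)^{h-1}$, and take $h$ so large that
\begin{equation}\label{eq:h}
N\ge6m,\qquad m\ge2V(R),\qquad 2c_0(3m+2)\beta\le\frac{\eta}{2V(R)}.
\end{equation}

Let $\mu(M)\ge\epsilon$. Let $\mathcal H$ consist of all $v_j$-edges and all $T$-edges except $\{x,xt\}$, $x\in M$. We have to show that $\mathcal H$ is not spanning. Given $B\subseteq X$, call an edge $\{x,xt\}$ \term{missing for $B$} if $x\in M\setminus\nb_R(B)$.

\begin{claim}\label{cl:Fill}
There is a measurable closed set $B$ such that $\mu(M\setminus\nb_R(B))\ge\epsilon/2$, and every strand that is light for $B$ has no missing edge and has both ends of its kink in $B$.
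\end{claim}
\begin{proof}
Start with $A_0=B_0=\emptyset$. For every strand that is light for $B_i$, add to $A_i$ the two ends of its kink and the base points of its missing edges. Call the result $A_{i+1}$. Let $B_{i+1}$ consist of $A_{i+1}\cup B_i$ and all points between two points of $B_i$. Then $B_{i+1}$ is grown from $A_{i+1}$.

We show by induction that $\mu(B_i)\le\eta/(2V(R))$. If this holds for $i$, then $\mu(M\setminus\nb_R(B_i))\ge\epsilon/2$. Every strand that has contributed to $A_{i+1}$ is light for $B_i$, and it has contributed at most $3m+2$ points in total. So Lemma~\ref{lem:Hit} gives $\mu(A_{i+1})\le(3m+2)\beta$. Since $B_{i+1}\subseteq A_{i+1}\cup\nb_R(B_i)$, we get $\mu(B_{i+1})\le\eta$. Lemma~\ref{lem:Sparse} and \eqref{eq:h} improve this to $\mu(B_{i+1})\le\eta/(2V(R))$.

The set $B=\bigcup_iB_i$ is as required, because a strand that is light for $B$ is light for $B_i$ when $i$ is large.
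\end{proof}

From now on, missing, light and heavy refer to this $B$. Consider the multigraph $\mathcal H^*$ with the following edges:
\begin{enumerate}
\item the non-missing $T$-edges;
\item \term{jumps}, which join any two points of one $R$-component of $B$;
\item an edge joining the ends of each heavy strand whose kink has both ends in $B$;
\item the $v_j$-edges whose kink does not have both ends in $B$.
\end{enumerate}
By Claim~\ref{cl:Fill}, both strands of an edge of type (4) are heavy, and the ends of every edge of $\mathcal H$ are connected in $\mathcal H^*$. So it suffices to show that the ends of a missing edge $\{x,xt\}$ are never connected in $\mathcal H^*$.

Suppose that they are. Choose a simple path from $x$ to $xt$ with as few jumps as possible. No two of its jumps lie in the same $R$-component. Moreover, every jump changes the coset. Otherwise, by Lemma~\ref{lem:Convex} and (Q1), the tree path between its ends would lie in $\nb_{\lambda+10\delta}(B)\subseteq\nb_R(B)$, and we could replace the jump by edges of type (1).

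Expand each edge of type (4) into its strands and its kink. Call these kinks and the jumps \term{connectors}. They cut the path into segments numbered $0,\dots,\ell$. The $i$-th segment goes from $x_i$ to $y_i$ inside a coset $C_i$, and it consists of non-missing edges and pairwise different heavy strands. We have $C_i\ne C_{i+1}$ and $C_\ell=C_0$. Lemma~\ref{lem:Bypass} rules out $\ell=0$, so $\ell\ge2$. Fix geodesics $\gamma_i=[x_i,y_i]$ and $\alpha_i=[y_i,x_{i+1}]$.

\begin{claim}\label{cl:Far}
For $0<i<\ell$ there is $z_i\in\gamma_i$ with $d(z_i,\alpha_{i-1}\cup\alpha_i)\ge L$.
\end{claim}
\begin{proof}
Suppose that both adjacent connectors are jumps, in the $R$-components $K$ and $K'$. As $d(K,K')>R$, there is $z_i\in\gamma_i$ with $d(z_i,K)=R/2$, and then $d(z_i,K')\ge R/2$. By Lemma~\ref{lem:Convex}, $z_i$ is at distance at least $R/2-10\delta\ge L$ from $\alpha_{i-1}\cup\alpha_i$.

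Otherwise one of the connectors is a kink, so the segment contains a heavy strand. By Lemma~\ref{lem:Bypass}, the tree path from $x_i$ to $y_i$ has more than $m\ge2V(R)$ missing edges. The base point $y$ of one of them is at distance more than $R$ from $x_i$ and $y_i$. It is also at distance more than $R$ from $B$. Each of $\alpha_{i-1},\alpha_i$ lies in $\nb_\kappa(\{x_i,y_i\})$ or in $\nb_{10\delta}(B)$. So any $z_i\in\gamma_i$ within $\lambda$ of $y$ works.
\end{proof}

Put $z_0=y_0$ and $z_\ell=x_\ell$, and let $0<i<\ell$. Consider the two points of $[z_i,y_i]\subseteq\gamma_i$ at distances $\Delta+30\delta$ and $2\Delta+30\delta+1$ from $z_i$. By Claim~\ref{cl:Far}, they are more than $2\delta$ away from $\alpha_i$. Looking at the quadrilateral $z_i,y_i,x_{i+1},z_{i+1}$, we see that each of them is within $2\delta$ of $[x_{i+1},z_{i+1}]\subseteq\nb_\lambda(C_{i+1})$ or of $[z_i,z_{i+1}]$. By (Q2), the first option cannot hold for both points.

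Hence there is $u_i^+\in[z_i,y_i]$, and symmetrically $u_i^-\in[x_i,z_i]$, such that
\begin{equation}\label{eq:U}
d(z_i,u_i^\pm)\ge\Delta+30\delta\quad\text{and}\quad d(u_i^\pm,[z_i,z_{i\pm1}])\le2\delta.
\end{equation}
It follows that $d(z_i,z_{i\pm1})\ge(u_i^\pm|z_{i\pm1})_{z_i}\ge28\delta$. Since $(u_i^-|u_i^+)_{z_i}=0$, two applications of \eqref{eq:Four} give
$$(z_{i-1}|z_{i+1})_{z_i}\le2\delta.$$

We now show by downward induction that $(z_{i-1}|z_\ell)_{z_i}\le3\delta$ for $0<i<\ell$. This is clear for $i=\ell-1$. If it holds for $i+1$, then
$$(z_\ell|z_{i+1})_{z_i}=d(z_i,z_{i+1})-(z_i|z_\ell)_{z_{i+1}}\ge25\delta,$$
and \eqref{eq:Four}, applied at $z_i$ to $z_{i-1},z_\ell,z_{i+1}$, gives the bound for $i$.

In particular, $[z_0,z_\ell]$ passes within $4\delta$ of $z_1$. So $[z_0,z_1]\subseteq\nb_{5\delta}([z_0,z_\ell])$, and by \eqref{eq:U} the point $u_1^-$ is within $7\delta$ of $[z_0,z_\ell]$. As $z_0,z_\ell\in C_0$, both $z_1$ and $u_1^-$ lie in $\nb_{\lambda+7\delta}(C_0)\cap\nb_\lambda(C_1)$. They are more than $\Delta$ apart, which contradicts (Q2).
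\end{proof}

To apply Proposition~\ref{prop:Hyp} twice, we need the elements $v_j$ to generate good subgroups. This is a small cancellation argument of a familiar kind, compare \cite{AMO}. Call $a\in\Gamma$ \term{special} if it has infinite order and the maximal virtually cyclic subgroup containing it is $\langle a\rangle$.

\begin{lemma}\label{lem:Malnormal}
Let $F$, $T$ and $v_1,\dots,v_r$ be as in \eqref{eq:V}, with $r\ge1$, and let $a$ be special. Suppose that either $a=t_1$, or no nontrivial power of $a$ is conjugate into $F$. If $h$ is large, then $J=\langle a,v_1,\dots,v_r\rangle$ is good, with basis $a,v_1,\dots,v_r$. Moreover, the least length of an element of $J\setminus\langle a\rangle$ tends to infinity with $h$.
\end{lemma}
\begin{proof}
In this proof, \emph{uniform} and $O(1)$ mean independent of $h$. When $a$ is of the second kind, the argument for (Q2) also applies to a coset of $F$ and a coset of $\langle a\rangle$. We use the local-to-global principle \cite[Chapter~3]{CDP}: if all subpaths of a path up to a sufficiently large length are quasigeodesics with given constants, then the whole path is a quasigeodesic, with constants depending only on the given ones and on $\delta$.

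Given a reduced word $w$ in $a,v_1,\dots,v_r$, build a path from $1$ to $w$ as follows. Replace every $v_j^{\pm1}$ by its two strands and its kink, and every maximal power $a^e$ by an \term{$a$-segment} of $|e|$ steps. If two strands meet directly, then they are different because $w$ is reduced. Remove the backtracking there, which takes fewer than $m$ edges from each. Call the resulting path $P(w)$.

The shortened strands have at least $N/2$ edges. So every subpath with at most $N/2$ steps lies in a piece formed by at most two strands and at most one kink or $a$-segment between them. These pieces are uniform quasigeodesics:
\begin{itemize}
\item If there is nothing in the middle, or an $a$-segment with $a=t_1$, then the piece is a reduced path in a coset of $F$. Here we use that our words begin and end with $t_2$.
\item If there is a kink in the middle, then the strands lie in different cosets. By (Q1) and (Q2), the Gromov products of their points at the kink are uniformly bounded.
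\item If $a$ is of the second kind, then for the same reason a strand followed by an $a$-segment is a uniform quasigeodesic. The local-to-global principle handles the pieces with $a^e$ in the middle for $|e|\ge e_0$, where $e_0$ is uniform. The finitely many $a^e$ with $0<|e|<e_0$ lie outside $F$ and can be treated as kinks.
\end{itemize}
Thus for large $h$, every $P(w)$ is a uniform quasigeodesic. It follows that $J$ is free on the given generators and undistorted, hence quasiconvex. The last assertion of the lemma follows too.

It remains to prove malnormality. Let $\gamma w\gamma^{-1}=w'$, where $w,w'\in J$ are nontrivial and, without loss of generality, cyclically reduced. If both are powers of $a$, then $\gamma\in\langle a\rangle$ because $a$ is special. So we may assume that $w$ involves some $v_j$.

The corresponding ends of $\gamma P(w^k)$ and $P(w'^k)$ are at distance $d(1,\gamma)$. Hence for large $k$, some shortened strand $Q$ in the middle of the first path lies within a uniform distance $D$ of the second path. Take a subpath $Q_0$ of $Q$ with $10m$ edges. Since $m=o(N)$, the points of the second path within $D$ of $Q_0$ lie in a single piece as above.

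We count the vertices of $Q_0$ within $D$ of each of the at most three parts of this piece. A kink accounts for $O(1)$ of them. By (Q2), so does a strand or an $a$-segment that does not run in the tree of the coset of $Q$. If the part does run in this tree, then all but $O(1)$ of these vertices lie on it. By (W1), there are then at most $m+O(1)$ of them, unless the part comes from the same strand as $Q$.

As $3m+O(1)<10m$, the two paths have a strand in common. In $P(w'^k)$, every $W_j$-strand starts in $J$ and every $W_j'$-strand ends in $J$. In $\gamma P(w^k)$, the same is true with $\gamma J$ in place of $J$. Therefore $\gamma\in J$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}\label{sec:ProofMain}

We use two known facts about a non-elementary hyperbolic group $\Gamma$ without nontrivial finite normal subgroups. First, $\Gamma$ contains a special element \cite[Lemma~6.18]{DGO}. Second, every finitely generated non-elementary subgroup that contains a special element contains good subgroups of $\Gamma$ of every finite rank at least $2$. The latter follows from the main theorem of Maher and Sisto \cite[Section~2]{MS}: independent long random walks on such a subgroup generate, with high probability, a free subgroup that is quasi-isometrically embedded and satisfies (Q2).

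\begin{proof}[Proof of Theorem~\ref{thm:Main}]
We prove the theorem for every admissible action. By (E2), it suffices to find a generating $n$-tuple with all entries $\epsilon$-essential, for any given $0<\epsilon<1/2$. Note that $n\ge3$.

There is a generating tuple $(a,g_2,\dots,g_n)$ with $a$ special. If $n>\rk(\Gamma)$, add a special element to a generating $(n-1)$-tuple. If $\Gamma$ is torsion-free, replace a nontrivial entry of a generating $n$-tuple by a generator of the maximal cyclic subgroup containing it. After reordering, $g_2\notin\langle a\rangle$, so $\langle a,g_2\rangle$ is non-elementary.

\medskip
\emph{Step 1: a good pair.} Choose a good subgroup $F*F'\le\langle a,g_2\rangle$, where both factors have rank $2$. The factors are good as well. By malnormality, no nontrivial element of $F$ is conjugate in $\Gamma$ to an element of $F'$. So we may assume that no nontrivial power of $a$ is conjugate into $F$.

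Replacing $g_3$ by $g_3a$ if necessary, we have $g_3\notin F$. Lemma~\ref{lem:Malnormal} gives $b\in Fg_3F$ such that $F_1=\langle a,b\rangle$ is good with basis $a,b$, and $g_2\notin F_1$. Since $F\le\langle a,g_2\rangle$, the tuple $(a,b,g_2,g_4,\dots,g_n)$ generates $\Gamma$. Multiplying some of $g_4,\dots,g_n$ by $g_2$, we arrange that the last $n-2$ entries lie outside $F_1$.

\medskip
\emph{Step 2: making $b$ essential.} Apply Proposition~\ref{prop:Hyp} and Lemma~\ref{lem:Malnormal}, with the same large $h$, to $F_1$, the basis $(t_1,t_2)=(a,b)$ and the last $n-2$ entries. We get a generating tuple $(a,b,v_1,\dots,v_{n-2})$ such that $J=\langle a,v_1,\dots,v_{n-2}\rangle$ is good with the displayed basis, and $b$ is $\epsilon$-essential over $J$. In particular, $b\notin J$.

\medskip
\emph{Step 3: making the other entries essential.} Apply Proposition~\ref{prop:Hyp} to $J$, this basis and the single element $b$. We get $b'\in JbJ$ such that the first $n-1$ entries of the generating tuple
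$$(a,v_1,\dots,v_{n-2},b')$$
are $\epsilon$-essential. The last entry is $\epsilon$-essential by Step~2 and (E1).
\end{proof}

We now deduce the first two corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:Dichotomy}]
Let $K$ be the maximal finite normal subgroup of the group $\Gamma$. Then $\Gamma'=\Gamma/K$ satisfies the assumptions of Theorem~\ref{thm:Main}, and it acts freely on $X'=X/K$. This action is admissible. For (A1), lift the free subgroup to $\Gamma$ and use $L_0^2(X')\subseteq L_0^2(X)$. For (A2), pull $B$ back to $X$, and replace the set $D$ obtained there by $DK$.

So for large $n$ there is a generating set $S'$ of $\Gamma'$ whose Schreier graphing on $X'$ has subgraphing cost at least $n-1$. Let $S$ consist of $K\setminus\{1\}$ and one lift of each element of $S'$. A spanning subgraphing of $\Sch(\sigma,S)$ projects to a spanning subgraphing on $X'$, and the projection increases the cost by a factor of at most $|K|$. Thus $\subcost(\sigma,S)\ge(n-1)/|K|$.
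\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Infinite}]
Let the free group on $c,a_1,b_1,a_2,b_2,\dots$ act on $Y\times\Omega$. Here $Y$ is its Bernoulli action, and $\Omega$ is the circle, on which $c$ acts by an irrational rotation and the other generators act trivially. Choose disjoint sets $\Omega_i\subseteq\Omega$ of measures $\omega_i>0$ with $\sum_i\omega_i=\epsilon/2$.

All $c$-edges, together with the $a_i$-edges and $b_i$-edges on $Y\times\Omega_i$, form an acyclic graphing of cost $1+\epsilon$. The relation it generates has the same cost \cite{Gab00}, and it is ergodic because $c$ acts ergodically.

By Theorem~\ref{thm:Free}, $\langle a_i,b_i\rangle$ has a finite generating set $S_i$ whose Schreier graphing on $Y$ has subgraphing cost at least $1/\omega_i$. Let $\mathcal G$ consist of the $c$-edges and the $S_i$-edges on $Y\times\Omega_i$. As $\langle a_i,b_i\rangle$ is a free factor, a simple path between two points of one of its orbits stays in that orbit. So a spanning subgraphing of $\mathcal G$ connects these orbits, using $S_i$-edges only, in almost every fibre $Y\times\{z\}$ with $z\in\Omega_i$. Its $S_i$-edges therefore cost at least $1$, for every $i$.
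\end{proof}

\section{Profinite actions}

We prove Theorem~\ref{thm:Profinite} by keeping some edges only at a sparse set of heights, and recovering them one height at a time. This device is used for fibred groups in \cite{AN} and for a particular amalgam in \cite{OAIprice}. We obtain the heights from a theorem of Kielak.

Let $G$ be an infinite finitely generated RFRS group. The ring $\mathbb QG$ embeds in its Linnell skew field $\mathcal D$, and $\beta_i^{(2)}(G)=\dim_{\mathcal D}H_i(G;\mathcal D)$. For a homomorphism $\psi\colon H\to\mathbb Z$, the \term{Novikov ring} consists of the formal sums $\sum_{g\in H}r_gg$ with rational coefficients that have only finitely many nonzero terms with $\psi(g)\le c$, for each $c$.

We need the following case of \cite[Theorem~5.2]{Kielak}. \emph{If a map between finitely generated free $\mathbb QG$-modules is invertible over $\mathcal D$, then there are a finite index subgroup $H\le G$ and an epimorphism $\psi\colon H\to\mathbb Z$ such that the map, viewed over $\mathbb QH$, is invertible over the Novikov ring.} The theorem provides a nonempty open set of such classes in $H^1(H;\mathbb R)\ne0$, and we rescale a nonzero rational one.

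\begin{proof}[Proof of Theorem~\ref{thm:Profinite}]
Write $n=|S|$ and $\beta=\beta_1^{(2)}(\Gamma)$. By \cite{Gab02}, $\cost(\widehat\sigma)\ge1+\beta$. We have to find spanning subgraphings of cost close to $1+\beta$.

Let $G\le\Gamma$ be an RFRS subgroup of finite index $I$. It acts freely on the Cayley graph, whose edges we regard as pairs $(\gamma,s)$, with $I$ orbits of vertices and $nI$ orbits of edges. Since $\beta_0^{(2)}(G)=0$ and $\beta_1^{(2)}(G)=I\beta$, the finite $1$-cycles span a subspace of $\mathcal D^{nI}$ of dimension
$$k=nI-I-I\beta.$$
So there are $k$ finite cycles and $k$ orbits of edges such that the matrix of coefficients is invertible over $\mathcal D$. Call the edges in these orbits \term{red}. Let $H$ and $\psi$ be given by Kielak's theorem. Choose representatives $e_i$ of the $H$-orbits of red edges, and give the edge $ge_i$ the \term{height} $\psi(g)$.

Each $e_i$ is the red part of a combination of finitely many cycles with coefficients in the Novikov ring. Truncating the coefficients, we get a finite cycle whose red part is $e_i$ plus a combination of edges of heights in $[1,R]$. We can use one $R$ for all $i$. An edge in the support of a finite cycle is not a bridge of that support. Hence the ends of every red edge of height $\tau$ are connected by non-red edges and red edges of heights in $[\tau+1,\tau+R]$.

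Let $Q>R$. Keep all non-red edges, and keep the red edges whose height is congruent to one of $1,\dots,R$ modulo $Q$. By downward induction on the height, starting from each band of kept edges, the resulting subgraph is connected. It is invariant under the finite index subgroup $\psi^{-1}(Q\mathbb Z)$, so it defines a spanning subgraphing of $\Sch(\widehat\sigma,S)$. Its cost is at most
$$\frac{nI-k+kR/Q}{I}=1+\beta+\frac{kR}{IQ}.$$
Letting $Q\to\infty$ finishes the proof.
\end{proof}

\section{Open problems}

Our proof of Theorem~\ref{thm:Main} needs a generating tuple of length at least $3$ with a special entry. This leaves one value of $n$ unsettled for some groups.

\begin{problem}
Does Theorem~\ref{thm:Main} hold for $n=\rk(\Gamma)$ when $\Gamma$ has torsion or has rank $2$?
\end{problem}

Problem~2 of \cite{BGV} remains open outside the class of hyperbolic groups. Our results suggest the following form of it.

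\begin{problem}
Let $\sigma$ be the Bernoulli action of a finitely generated group that contains $\mathbb F_2$. Is it true that either $\subcost(\sigma,S)=1$ for all finite generating sets $S$, or $\sup_S\subcost(\sigma,S)=\infty$?
\end{problem}

Theorems~\ref{thm:Free} and~\ref{thm:Profinite} also leave room between them.

\begin{problem}
Characterize the actions $\sigma$ of $\mathbb F_k$ such that $\subcost(\sigma,S)=k$ for every finite generating set $S$.
\end{problem}

\end{document}
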